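\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{The low-degree conjecture fails for sparse Gaussian mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a bounded low-degree likelihood ratio implies computational hardness in the sparse mixture model $X_i=\theta_{z_i}+\varepsilon_i$, $\varepsilon_i\sim\mathcal N(0,I_p)$. We show that it does not.

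We construct an explicit prior, invariant under permutations of both features and samples, whose low-degree likelihood ratio has norm $1+o(1)$ at a degree exceeding every power of $\log(pn)$. A polynomial-time test nevertheless detects the mixture, even after its centres are shrunk by a factor tending to zero. Symmetry, signal-plus-noise structure and tolerance to noise therefore do not suffice, even together, for the low-degree conjecture.

For two clusters with centres $\pm\theta$, we construct a prior with exactly the same low-degree moments as the uniform sparse prior of L\"offler, Wein and Bandeira. Under it, $\pm\theta$ is recovered exactly in polynomial time at parameters where these moments predict hardness.
\end{abstract}

\section{Introduction}

High-dimensional clustering often appears to require more data when the procedure has to be efficient. The standard setting for this question is the sparse Gaussian mixture
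\begin{equation}\label{eq:model}
X_i=\theta_{z_i}+\varepsilon_i,\quad \varepsilon_i\overset{i.i.d.}{\sim}\mathcal N(0,I_p),\quad z_i\in[K],\quad \Big|\bigcup_{j\le K}\mathrm{supp}(\theta_j)\Big|\le s,\quad i=1,\dots,n.
\end{equation}
For two clusters, Jin, Ke and Wang \cite{JKW} conjectured a gap between the statistical and the computational threshold. L\"offler, Wein and Bandeira \cite{LWB} gave an efficient algorithm with the optimal misclustering rate, and supported the conjectured gap by the \emph{low-degree method} \cite{Hop,KWB}. This method is now a main source of evidence for hardness in clustering, see for example \cite{EGV,CV}.

The argument runs as follows. Place a prior on the parameters in \eqref{eq:model}. Let $\PP_n$ be the resulting law of the data and $\QQ_n$ the law of pure noise. Let $L_n^{\le D}$ be the projection of $d\PP_n/d\QQ_n$ in $L^2(\QQ_n)$ onto the polynomials of degree at most $D$. Write $\PP_n^\lambda$ for the model with all centres multiplied by $\lambda\in(0,1]$. This is also the result of applying Ornstein--Uhlenbeck noise, $X\mapsto\lambda X+\sqrt{1-\lambda^2}\,G$, to $\PP_n$.

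\begin{conjecture}[Low-degree conjecture for a given prior]\label{conj}
If $\|L_n^{\le D}\|=O(1)$ for some $D=\omega(\log pn)$, then for every fixed $\lambda<1$ no polynomial-time test distinguishes $\PP_n^\lambda$ from $\QQ_n$ with error probabilities $o(1)$.
\end{conjecture}

In \cite{LWB} this is conjectured for one particular prior. The reason for believing it is general: the problem has a product null distribution, has a large symmetry group, and is noisy. These are the features singled out in Hopkins' conjecture \cite{Hop}.

Several counterexamples to general low-degree conjectures are known. Lattice reduction beats low-degree polynomials in nearly noiseless problems \cite{ZSWB,DK}. Holmgren and Wein \cite{HW} used codes of large dual distance to obtain a noisy counterexample without symmetry. Buhai et al.\ \cite{BHJK} obtained symmetric counterexamples from Reed--Solomon list decoding, with quasi-polynomial runtime for square arrays and polynomial runtime for very unbalanced ones. Mao \cite{Mao} then achieved polynomial time for graphs. These symmetric examples tolerate a small constant rate of noise. In the positive direction, Hsieh et al.\ \cite{HKKLMT} proved versions of the conjecture for exchangeable vectors.

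The coding constructions in \cite{HW,BHJK,Mao}, including their Gaussian versions, match the low moments of the null distribution exactly. Hence none of them is a signal plus independent standard Gaussian noise: in such a model, matching second moments forces the signal to vanish. This left open the natural repair of restricting the conjecture to \emph{Gaussian additive models}. This class contains \eqref{eq:model}, sparse PCA and tensor PCA, and within it the low-degree criterion agrees with the Franz--Parisi criterion from statistical physics \cite{FP}.

In this article we show that this repair fails, already for \eqref{eq:model}. To our knowledge these are the first counterexamples among Gaussian additive models. Theorem~\ref{thm:main} gives a permutation-invariant prior for which the hypothesis of Conjecture~\ref{conj} holds, while its conclusion fails for \emph{every} fixed $\lambda>0$. Theorem~\ref{thm:two} gives a counterexample with two balanced clusters and $p\gg n$. Its prior is not permutation invariant, but its $L_n^{\le D}$ is the very same function as that of the uniform prior in \cite{LWB}.

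Both results rest on one mechanism. The signal has many parts, and each part carries a label. If the labels are independent, low-degree polynomials cannot see the signal. The data still confine the labels to a small fraction of all possible labels. We take the labels to be the symbols of a folded Reed--Solomon codeword. This changes no low-degree moment, but it allows a short list of candidate codewords to be computed.

We do not refute the conjecture of \cite{LWB} itself, whose prior has both two clusters and full symmetry. We show that neither property alone is enough, and that the conjecture cannot be deduced from low-degree moments alone. Our algorithms beat the low-degree prediction for the signal strength by constant or polylogarithmic factors, not by polynomial ones.

\subsection*{Notation}
We write $[p]=\{1,\dots,p\}$. For a matrix $M$, $\|M\|$ and $\|M\|_F$ are the spectral and Frobenius norms. For a tuple $U$ of distinct indices, $M_U$ is the principal submatrix with rows and columns in the order given by $U$. Logarithms are natural. The letters $c,C$ denote positive constants, which are absolute in Theorem~\ref{thm:main} and may depend on $\alpha$ in Theorem~\ref{thm:two}. Runtimes count arithmetic operations and comparisons, and polynomial time means polynomial in $pn$.

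\section{Permutation-invariant setting}

\subsection{An algebraic prior}

Let $q$ be a power of two and $\gamma$ a generator of $\FF_q^\times$. Let $m,k,B$ be positive integers with $k\le B$ and $mB<q\le4mB$. For $f\in\FF_q[X]$ of degree less than $km$, define the \emph{symbols}
\begin{equation}\label{eq:symbols}
y_a(f):=\big(f(\gamma^{(a-1)m}),f(\gamma^{(a-1)m+1}),\dots,f(\gamma^{am-1})\big)\in\FF_q^m,\qquad a\in[B].
\end{equation}
This is the folded Reed--Solomon code of Guruswami and Rudra \cite{GR}. The next lemma is a form of their decoder, which builds on Parvaresh and Vardy \cite{PV}; see also \cite{GUV}. Appendix~\ref{app:decode} gives a proof with our parameters.

\begin{lemma}\label{lem:decode}
If $f$ is uniform, then any $k$ of its symbols are independent and uniform. Moreover, let
\[
\delta:=(12km^3)^{-m}.
\]
Given $\cL\subset\FF_q^m$ with $|\cL|\le\delta q^m$, one can compute in time $q^{O(m)}$ a set $\cF$ of at most $q^m$ polynomials that contains every $f$ with $y_a(f)\in\cL$ for at least $B/3$ indices $a$.
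\end{lemma}

Our prior depends on two large integers $b$ and $A\le\sqrt b$. We set
\begin{gather*}
q=2^b,\quad p=q^3,\quad r=Ab,\quad t=A^2b,\quad m=A^3b,\quad H=tr=mb,\\
B=\lfloor(q-1)/m\rfloor,\quad k=D=2^{\lfloor b/A\rfloor},\quad \kappa=\frac1{4\sqrt t},\quad \mu^2=\frac{\kappa Br}{\sqrt n}.
\end{gather*}
A symbol consists of $H$ bits, so we identify $\FF_q^m$ with the sign matrices $\{-1,1\}^{t\times r}$. We call such a matrix $y$ \emph{tame} if $\|y\|\le2\sqrt t$.

\begin{definition}\label{def:prior}
Draw $f$ uniformly. Independently, draw a uniform sequence of $Bt$ distinct features and cut it into $t$-tuples $U_1,\dots,U_B$. For $a\in[B]$ and $l\in[r]$, let $\theta_{a,l}\in\RR^p$ equal $\mu$ times the $l$-th column of $y_a(f)$ on $U_a$, and zero elsewhere. If $y_a(f)$ is not tame, put $\theta_{a,l}=0$ instead. Under $\PP_n$ we observe $n$ independent samples from the equal-weight mixture \eqref{eq:model} with the $2Br$ centres $\pm\theta_{a,l}$.
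\end{definition}

The centres are jointly supported on at most $s=Bt\le p^{1/3}$ features. The law $\PP_n$ can be sampled efficiently, and it is invariant under all permutations of the features and of the samples.

\subsection{A computationally feasible test}

Let $A_0$ be a sufficiently large absolute constant, and define
\[
W(y):=yy^T-rI_t,\qquad \lambda_0:=(A_0/A)^{1/4},\qquad x:=\lambda_0^2\kappa t^2r/8 .
\]

\begin{algorithm}[Testing by list recovery]\label{alg:test}\leavevmode
\begin{enumerate}
\item Split the sample into halves. Let $Y^{(1)}$ and $Y^{(2)}$ be $\sqrt n$ times their empirical second moment matrices.
\item Let $\cL$ be the set of tame $y$ such that $\langle Y^{(1)}_V,W(y)\rangle\ge2x$ for some $t$-tuple $V$ of distinct features.
\item If $|\cL|>\delta q^m$, return $0$. Otherwise compute $\cF$ as in Lemma~\ref{lem:decode}.
\item Return $1$ if there are $f\in\cF$ with $y_1(f),\dots,y_A(f)$ tame and disjoint $t$-tuples $V_1,\dots,V_A$ such that $\sum_{a\le A}\langle Y^{(2)}_{V_a},W(y_a(f))\rangle\ge2Ax$. Otherwise return $0$.
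\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $b\to\infty$, $A_0\le A\le\sqrt b$ and $n\ge p$. For the prior of Definition~\ref{def:prior} and all large $b$,
\begin{equation}\label{eq:mainld}
\|L_n^{\le D}\|^2\le\exp(e^{-b/2})=1+o(1),\qquad D=2^{\lfloor b/A\rfloor}.
\end{equation}
Algorithm~\ref{alg:test} runs in time $O(np^2)+2^{O(A^3b^2)}$. With probability $1-o(1)$ it returns $0$ under $\QQ_n$ and $1$ under $\PP_n^\lambda$, uniformly over $\lambda_0\le\lambda\le1$.
\end{theorem}

The theorem holds for every $n\ge p$. Choosing first $A=\lfloor\sqrt b\rfloor$ with $n=2^H$, and then a large constant $A$ with $n=p$, gives the following.

\begin{corollary}\label{cor}
There are permutation-invariant priors on the model \eqref{eq:model} with the following properties.
\begin{enumerate}
\item[(i)] We have $\|L_n^{\le D}\|=1+o(1)$ for some $D=\exp(\Omega((\log pn)^{1/7}))$, and a polynomial-time test distinguishes $\PP_n^\lambda$ from $\QQ_n$ with error $o(1)$ for all $C(\log pn)^{-1/28}\le\lambda\le1$. In particular, Conjecture~\ref{conj} is false for this prior.
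\item[(ii)] For any prescribed $\lambda\in(0,1]$, and with $n=p$, we have $\|L_n^{\le D}\|=1+o(1)$ for some $D=n^{\Omega(1)}$, and a test with runtime $n^{O(\log n)}$ distinguishes $\PP_n^\lambda$ from $\QQ_n$ with error $o(1)$.
\end{enumerate}
\end{corollary}

In (i) the sample size is quasi-polynomial in the dimension. The use of unbalanced dimensions to make a search polynomial also appears in \cite{BHJK}. Part (ii) has no such imbalance. It refutes, for sparse mixtures, the rule that a bounded degree-$D$ likelihood ratio forces runtime $\exp(\tilde\Omega(D))$. This rule is used in \cite{LWB} to predict the runtime of sparse clustering. We do not know whether a permutation-invariant mixture with $n=p$ can violate Conjecture~\ref{conj}.

The centres in Definition~\ref{def:prior} are short, so Theorem~\ref{thm:main} concerns testing only. We next turn to clustering itself.

\section{Symmetric two-cluster setting}

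Consider the model
\begin{equation}\label{eq:two}
X_i=z_i\theta+\varepsilon_i,\qquad z_i\in\{-1,1\}\text{ i.i.d.},\quad \E z_i=\beta\ge0 .
\end{equation}
Given a set $S\subset[p]$ of size $s$, the entries of $\theta$ on $S$ are independent and uniform on $\{\pm\Delta/\sqrt s\}$, and the others vanish. A prior is thus a law for $S$. The prior of \cite{LWB} is the uniform law, with $\beta=0$. We write
\[
\tau^2:=\frac{n\Delta^4}{s^2},\qquad \sigma^2:=\frac{n\beta^2\Delta^2}{s}.
\]

\begin{theorem}\label{thm:two}
Fix $\alpha\in(0,1/4)$. Let $p\to\infty$ through powers of two, let $p^\alpha\le s\le p^{1/2-\alpha}$, and let $D$ be an integer with $\log p\le D\le p^c$. There is a law $\rho^*$ for $S$, depending only on $(\alpha,p,s,D)$, with the following properties.
\begin{enumerate}
\item[(i)] Any $D$ coordinates of $\theta$ have the same joint law under $\rho^*$ as under the uniform prior. Consequently the two priors have the same $L_n^{\le d}$ for all $d\le D$.
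\item[(ii)] Suppose that $\Omega(1)\le\Delta^2\le s$, that $n\Delta^2=\omega(s\log p)$, and that
\begin{equation}\label{eq:signal}
\max(\tau^2,\sigma^2)\ge C\log D .
\end{equation}
Then a polynomial-time algorithm returns, with probability $1-o(1)$, one of $\pm\theta$ under $\rho^*$, and the zero vector under $\QQ_n$.
\end{enumerate}
\end{theorem}

When the output is $\hat\theta=\pm\theta$, the labels $\sgn\langle\hat\theta,X_i\rangle$ agree up to a global sign with those of the oracle rule $\sgn\langle\theta,X_i\rangle$. That rule has error probability $\Phi(-\Delta)$, which is optimal for $\beta=0$.

To compare with the low-degree prediction, we sharpen the bound of \cite{LWB} for $s\ll\sqrt p$. Similar logarithmic gains are known for sparse PCA \cite{DKWB,dKNS}.

\begin{proposition}\label{prop:ld}
Suppose that $\Lambda:=\log(p/s^2)-\sigma^2>0$ and $d\le\Lambda^2/(2\tau^2)$. Then the uniform prior satisfies $\|L_n^{\le d}\|^2\le\exp(e^{-\Lambda/2})$.
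\end{proposition}

For balanced labels, fix $\Delta$, take $D=\lceil\log^2p\rceil$, and choose $n$ such that
\[
s^2\log\log p\ \ll\ n\Delta^4\ \ll\ s^2\log p .
\]
Then $n\Delta^4=o(p)$, so we are below the BBP transition. Both priors have $\|L_n^{\le d}\|=1+o(1)$ for some $d\asymp\tau^{-2}\log^2p=\omega(\log pn)$. Yet \eqref{eq:signal} holds with $\lambda\Delta$ in place of $\Delta$, for every fixed $\lambda>0$. Hence Conjecture~\ref{conj} is false for $\rho^*$. For the uniform prior, the polynomial-time methods known to us need $n\Delta^4\gtrsim s^2\log p$ at these sparsities \cite{DM,DKWB}.

A vanishing imbalance gives a counterexample at polynomial degree. Take $\Delta=1$, $n=\lceil s^{3/2}\rceil$ and $\beta^2=\alpha s\log(p)/n=o(1)$. Then $\sigma^2=\alpha\log p\le\Lambda$ and $\tau^2\asymp s^{-1/2}$. Given $\lambda>0$, let $D=\lfloor p^{c'}\rfloor$ with $c'>0$ small enough. Then $\|L_n^{\le D}\|=1+o(1)$, while $\PP_n^\lambda$ is solved in polynomial time.

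\section{Proofs}

We use three standard inequalities \cite[Theorems 2.8.1, 6.2.1 and 4.6.1]{Ver}. Below, $\xi$ is a vector and $G$ an $N\times d$ matrix, with i.i.d.\ Rademacher or i.i.d.\ standard Gaussian entries.
\begin{itemize}
\item \emph{Bernstein.} A sum of $N$ independent centred variables of sub-exponential norm at most $v$ exceeds $u$ in absolute value with probability at most $2\exp(-c\min\{u^2/(Nv^2),u/v\})$.
\item \emph{Hanson--Wright.} $\PP(|\xi^TZ\xi-\tr Z|\ge u)\le2\exp(-c\min\{u^2/\|Z\|_F^2,u/\|Z\|\})$.
\item With probability at least $1-2e^{-u^2}$,
\begin{equation}\label{eq:cov}
\|G^TG/N-I_d\|\le C\max(\epsilon,\epsilon^2),\qquad \epsilon=(\sqrt d+u)/\sqrt N .
\end{equation}
\end{itemize}
We also use that the overlap $J$ of two independent uniform $s$-subsets of $[p]$ satisfies
\begin{equation}\label{eq:overlap}
\PP(J=j)\le\E\binom Jj\le\binom sj\Big(\frac sp\Big)^j\le\frac{w^j}{j!},\qquad w:=\frac{s^2}p .
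\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\nu$ be the uniform measure on the $2Br$ centres, and put $M:=\sqrt n\int\theta\theta^Td\nu(\theta)$. This matrix is block diagonal. Its block on $U_a$ is $\kappa y_ay_a^T$ if $y_a$ is tame, and zero otherwise. With $S=\bigcup_aU_a$ we therefore have
\begin{equation}\label{eq:M}
M\succeq0,\qquad \|M\|\le4\kappa t,\qquad M_{jj}\le\kappa r\,\one(j\in S).
\end{equation}
Since $n\ge q^3$, every centre satisfies $\|\theta\|^2\le t\kappa Br/\sqrt n\le1$ for large $b$.

We first show that the model with independent symbols is statistically undetectable.

\begin{lemma}\label{lem:iid}
Define $\PP_n^\circ$ like $\PP_n$, but with independent uniform $y_1,\dots,y_B$. Then $L^\circ=d\PP_n^\circ/d\QQ_n$ satisfies $\|L^\circ\|^2\le\exp(e^{-b/2})$.
\end{lemma}

\begin{proof}
Primes denote an independent copy of the parameters. The measure $\nu$ is symmetric and $\cosh u\le1+u^2$ for $|u|\le1$. Hence
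\[
\|L^\circ\|^2=\E\Big(\iint e^{\langle\theta,\theta'\rangle}d\nu(\theta)\,d\nu'(\theta')\Big)^n\le\E\Big(1+\frac{\langle M,M'\rangle}n\Big)^n\le\E e^{\langle M,M'\rangle}.
\]
Let $\xi_{a,l}$ be the $l$-th column of $y_a'$. As $M\succeq0$, including the blocks that are not tame only increases the exponent, so
\[
\langle M,M'\rangle\le\sum_{a\le B}\sum_{l\le r}\kappa\,\xi_{a,l}^TM_{U_a'}\xi_{a,l}.
\]
Given $M$ and the tuples, the $\xi_{a,l}$ are independent Rademacher vectors. If $Z\succeq0$, $\|Z\|\le1/4$ and $g$ is a standard Gaussian vector, then
\[
\E e^{\xi^TZ\xi}=\E e^{\sqrt2\,g^TZ^{1/2}\xi}\le\E e^{g^TZg}=\det(I-2Z)^{-1/2}\le e^{2\tr Z}.
\]
By \eqref{eq:M} this applies to $Z=\kappa M_{U_a'}$, because $4\kappa^2t=1/4$. Summed over $a$ and $l$, the traces are at most $\kappa^2r^2J=bJ/16$, where $J=|S\cap S'|$. Using \eqref{eq:overlap} and $w\le2^{-b}$, we obtain
\[
\|L^\circ\|^2\le\E e^{bJ/8}=\sum_{j\ge0}(e^{b/8}-1)^j\,\E\binom Jj\le\exp(2^{-b}e^{b/8})\le\exp(e^{-b/2}).\qedhere
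\]
\end{proof}

We next bound the two ways in which a symbol can enter $\cL$: through sampling noise, or by correlating with the signal. Note that $\tr W(y)=0$ and
\[
\langle yy^T,W(y)\rangle=\|W(y)\|_F^2=\|yy^T\|_F^2-tr^2 .
\]
The matrix $yy^T$ has trace $tr$ and rank at most $r$, so $t^2r\le\|yy^T\|_F^2\le\|y\|^2\,tr$. As $t\ge2r$, every tame $y$ satisfies
\begin{equation}\label{eq:W}
t^2r/2\le\|W(y)\|_F^2\le4t^2r .
\end{equation}

\begin{lemma}\label{lem:conc}
Fix the centres and multiply them by $\lambda\in[0,1]$. If $A_0$ and $b$ are large enough, the following hold.
\begin{enumerate}
\item[(i)] Let $1\le j\le A$. For fixed tame $y_1,\dots,y_j$, fixed disjoint $t$-tuples $V_1,\dots,V_j$, and $Y\in\{Y^{(1)},Y^{(2)}\}$,
\[
\PP\Big(\Big|\sum_{a\le j}\langle Y_{V_a}-\lambda^2M_{V_a},W(y_a)\rangle\Big|\ge jx\Big)\le2e^{-6jH/A}.
\]
\item[(ii)] For a fixed $t$-tuple $V$, the fraction of $y\in\{-1,1\}^{t\times r}$ with $|\langle M_V,W(y)\rangle|\ge x$ is at most $2e^{-6H/A}$.
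\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W$ be the $p\times p$ matrix with blocks $W(y_a)$ on $V_a$. Then $\tr W=0$, and $\|W\|_F\le v:=2t\sqrt{jr}$ by \eqref{eq:W}. A single sample $X=\lambda\theta+\varepsilon$ satisfies
\[
X^TWX=\lambda^2\theta^TW\theta+2\lambda\theta^TW\varepsilon+\varepsilon^TW\varepsilon .
\]
Its mean is $\lambda^2\langle M,W\rangle/\sqrt n$. Each of the three terms has sub-exponential norm at most $Cv$, the first two because $\|\theta\|\le1$ and the third by Hanson--Wright. Put
\[
u:=jx/v=\lambda_0^2\sqrt{jH}/64 .
\]
For large $b$ we have $u\le\sqrt{AH}\le\sqrt n$. Bernstein's inequality therefore bounds the probability by $2\exp(-c\min\{u^2,u\sqrt n\})\le2\exp(-c'j\lambda_0^4H)$. Since $\lambda_0^4=A_0/A$, the claim follows once $c'A_0\ge6$.

(ii) The variable $\langle M_V,W(y)\rangle$ is a centred quadratic form in the entries of $y$, with matrix $Z=I_r\otimes M_V$. By \eqref{eq:M},
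\[
\|Z\|\le4\kappa t,\qquad \|Z\|_F^2\le r\|M_V\|\tr M_V\le4\kappa^2t^2r^2 .
\]
Thus $x/\|Z\|\ge\lambda_0^2H/32$ and $x^2/\|Z\|_F^2\ge\lambda_0^4t^2/256\ge\lambda_0^4H/256$. Hanson--Wright gives the bound $2\exp(-c\lambda_0^4H)$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A monomial of degree at most $D$ involves at most $D$ samples. Given the centres, its expectation is a product of at most $D$ factors, each of the form $B^{-1}\sum_a\psi(U_a,y_a)$. Every term in the expansion of this product depends on at most $D$ symbols. By Lemma~\ref{lem:decode}, the monomial has the same expectation under $\PP_n$ and $\PP_n^\circ$. Hence $L_n^{\le D}$ is a projection of $L^\circ$, and \eqref{eq:mainld} follows from Lemma~\ref{lem:iid}.

The runtime bound follows from $q^m=2^H$ and $p^{At}=2^{3H}$.

Consider $\QQ_n$, which is the case $\lambda=0$. The set $\cF$ is independent of $Y^{(2)}$ and has at most $2^H$ elements. By Lemma~\ref{lem:conc}(i) with $j=A$ and a union bound, the algorithm returns $1$ with probability at most $2^{4H}\cdot2e^{-6H}=o(1)$.

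Now consider $\PP_n^\lambda$ with $\lambda\ge\lambda_0$. Since $r/t\le1/A_0$, \eqref{eq:cov} shows that a uniform symbol fails to be tame with probability at most $2e^{-ct}$. As $t\ge A_0^2b$ and $B\le2^b$, all symbols of $f$ are tame with probability $1-o(1)$. Fix such an $f$ and the tuples $U_a$. By \eqref{eq:W}, for every $a$,
\begin{equation}\label{eq:true}
\lambda^2\langle M_{U_a},W(y_a(f))\rangle=\lambda^2\kappa\|W(y_a(f))\|_F^2\ge4x .
\end{equation}
By Lemma~\ref{lem:conc}(i), all symbols of $f$ lie in $\cL$ with probability at least $1-2Be^{-6H/A}=1-o(1)$.

If $y\in\cL$, then for some $V$ either $\langle M_V,W(y)\rangle\ge x$ or $\langle Y^{(1)}_V-\lambda^2M_V,W(y)\rangle\ge x$. There are at most $p^t\le e^{3H/A}$ tuples $V$, so the two parts of Lemma~\ref{lem:conc} give
\[
\E|\cL|\le4q^me^{-3H/A}.
\]
For large $b$ we have $\log(12m^3)\le\sqrt b\le b/A$, and also $\log k\le b/A$. Hence $\delta\ge e^{-2mb/A}=e^{-2H/A}$. By Markov's inequality, $|\cL|\le\delta q^m$ with probability at least $1-4e^{-H/A}$.

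On these events Lemma~\ref{lem:decode} gives $f\in\cF$. By \eqref{eq:true} and Lemma~\ref{lem:conc}(i), the polynomial $f$ and the tuples $U_1,\dots,U_A$ pass the check in step 4 with probability at least $1-2e^{-6H}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

We need to turn a sequence with limited independence into a set whose small marginals are exactly uniform. The next lemma is in the spirit of \cite{AGM,AL} and is proved in Appendix~\ref{app:exact}.

\begin{lemma}\label{lem:exact}
Let $D,h\ge1$ satisfy $2h+D\le s$ and $(s^2/p)^h\le p^{-2D}$. Let $x_1,\dots,x_s$ be $(2h+D)$-wise independent and uniform on $[p]$. Let $\rho_0$ be the law of $\{x_1,\dots,x_s\}$ given that these points are distinct. Then there is a law $\rho^*\ge(1-O(p^{-D}))\rho_0$ on $s$-subsets of $[p]$ under which every event $\{T\subset S\}$ with $|T|\le D$ has the same probability as under the uniform law.
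\end{lemma}

We now use the code \eqref{eq:symbols} with
\[
m=\lceil1/\alpha\rceil,\qquad B=s,\qquad h=\lceil D/\alpha\rceil,\qquad k=2h+D,
\]
and with $q$ the power of two in $(ms,2ms]$. Then $p\le q^m\le p^{O(1)}$. If the constant $c$ in the theorem is small enough, then $k\le s$ and $\delta\ge2p^{-1/2}$ for large $p$.

Let $\pi:\FF_q^m\to[p]$ keep the first $\log_2p$ bits, and put $S(f):=\{\pi(y_a(f)):a\in[s]\}$. We define $\rho^*$ by applying Lemma~\ref{lem:exact} to $x_a=\pi(y_a(f))$ with $f$ uniform. Its hypothesis holds because $s^2/p\le p^{-2\alpha}$.

Put $N=\lfloor n/3\rfloor$ and $v=\log(8/\delta)=O(\log D)$. Steps 1, 3 and 4 below use three disjoint batches of $N$ samples.

\begin{algorithm}[Clustering by list recovery]\label{alg:cluster}\leavevmode
\begin{enumerate}
\item Let $\cL$ be the set of $j\in[p]$ with $\sum_iX_{ij}^2>N+4\sqrt{Nv}$ or $|\sum_iX_{ij}|>\sqrt{2Nv}$.
\item If $|\cL|>\delta p$, return $0$. Otherwise apply Lemma~\ref{lem:decode} to $\pi^{-1}(\cL)$ to obtain $\cF$.
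\item Let $\Gamma=N^{-1}\sum_iX_iX_i^T-I_p$. Among unit vectors supported on some $S(f)$ with $f\in\cF$, find $\hat u$ maximizing $\hat u^T\Gamma\hat u$. If $\cF$ is empty or the maximum is below $\Delta^2/2$, return $0$.
\item Compute $T_j=N^{-1}\sum_i\sgn(\langle\hat u,X_i\rangle-\hat u_jX_{ij})X_{ij}$ for $j\in[p]$. Return the vector with entries $\sgn(T_j)\Delta/\sqrt s$ at the $s$ largest $|T_j|$, and zero elsewhere.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Lemma~\ref{lem:exact} and inclusion--exclusion, $S\cap T$ has the same law under both priors whenever $|T|\le D$. A monomial of degree at most $D$ involves at most $D$ features. This proves (i).

For (ii), step 3 consists of polynomially many eigenvector computations, so the runtime is polynomial. Under $\rho^*$, with probability $1-o(1)$, we have $S=S(f)$ for some $f$ whose $s$ points are distinct. Fix such an $S$ and the signs of $\theta$. In this proof write $\mu=\Delta/\sqrt s\le1$. The assumptions give $N\ge N\mu^2=\omega(\log p)$, and hence $1\le v\le N$.

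\emph{Steps 1 and 2.} Given the labels $z_i$, the events $\{j\in\cL\}$ are independent. For $j\notin S$, each of the two conditions has probability at most $e^{-v}$. For the first this follows from $\PP(\chi_N^2\ge N+2\sqrt{Nv}+2v)\le e^{-v}$ \cite{LM}. Thus $\E|\cL\setminus S|\le\delta p/4$. As $\delta p\to\infty$ and $s\le\delta p/2$, Chebyshev's inequality gives $|\cL|\le\delta p$ with probability $1-o(1)$.

Let $j\in S$, and suppose first that $\tau^2\ge C\log D$. Then $N\mu^2\ge7\sqrt{Nv}$ for $C$ large. The sum $\sum_iX_{ij}^2$ has mean $N+N\mu^2$ and variance at most $6N$, so Cantelli's inequality puts $j$ in $\cL$ with probability at least $1/2$.

Suppose instead that $\sigma^2\ge C\log D$. Then $N\beta^2\to\infty$, so $\sum_iz_i\ge N\beta/2$ with probability $1-o(1)$. Given such labels, $\sum_iX_{ij}$ is Gaussian with a mean of absolute value at least $\mu N\beta/2>\sqrt{2Nv}$. Again $j\in\cL$ with probability at least $1/2$.

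In both cases $|\cL\cap S|\ge s/3$ with probability $1-o(1)$. All fibres of $\pi$ have the same size, so $|\pi^{-1}(\cL)|\le\delta q^m$, and Lemma~\ref{lem:decode} gives $f\in\cF$.

\emph{Step 3.} We have $\Gamma-\theta\theta^T=\theta\bar\varepsilon^T+\bar\varepsilon\theta^T+(N^{-1}\sum_i\varepsilon_i\varepsilon_i^T-I_p)$, where $\bar\varepsilon=N^{-1}\sum_iz_i\varepsilon_i\sim\mathcal N(0,I_p/N)$. Fix a set $S'$ of size at most $s$. By \eqref{eq:cov} and the chi-square bound, with probability at least $1-3e^{-s}$,
\[
\|(\Gamma-\theta\theta^T)_{S'}\|\le C\big((1+\Delta)\sqrt{s/N}+s/N\big)=o(\Delta^2).
\]
The set $\cF$ is independent of this batch and has size $p^{O(1)}$. So the bound holds for all candidate supports at once, with probability $1-o(1)$. It follows that $\hat u^T\Gamma\hat u\ge(1-o(1))\Delta^2$ and $\langle\hat u,\theta\rangle^2\ge(1-o(1))\Delta^2$. Under $\QQ_n$, the same bound with $\theta=0$ shows that the algorithm returns $0$.

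\emph{Step 4.} Assume $\langle\hat u,\theta\rangle>0$; the other case gives $-\theta$. For every $j$ we have $\langle\hat u,\theta\rangle-\hat u_j\theta_j\ge\Delta/2$. Hence the $i$-th sign in $T_j$ equals $z_i$ with probability at least $\Phi(\Delta/2)$. These signs are independent of the noise in feature $j$. Therefore
\[
T_j=a_j\theta_j+\zeta_j,\qquad \zeta_j\sim\mathcal N(0,1/N),
\]
where $a_j$ is an average of $N$ independent signs, each of mean at least $2\Phi(\Delta/2)-1$. Hoeffding's inequality and union bounds give, with probability $1-o(1)$,
\[
\min_ja_j=\Omega(1),\qquad \max_j|\zeta_j|\le2\sqrt{\log(p)/N}=o(\mu).
\]
On this event the output is $\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ld}}

\begin{proof}
By \cite[Theorem 2.6]{KWB}, $\|L_n^{\le d}\|^2=\sum_{i\le d}\E R^i/i!$, where $R=\langle z,z'\rangle\langle\theta,\theta'\rangle$ for two independent draws from the prior. Condition on the overlap $J=j$ of the supports. Then $R$ is symmetric and $|\langle\theta,\theta'\rangle|\le j\Delta^2/s$. Moreover, $\langle z,z'\rangle$ is a sum of $n$ independent signs of mean $\beta^2$. For $u\in(0,1]$, symmetry and Hoeffding's lemma give
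\[
F_j:=\sum_{i\le d}\frac{\E[R^i\mid J=j]}{i!}\le u^{-d}\,\E[e^{uR}\mid J=j]\le u^{-d}\exp\big(\sigma^2uj+\tau^2(uj)^2/2\big).
\]
Let $j_0=\Lambda/\tau^2$. For $j\le j_0$ take $u=1$. For $j>j_0$ take $u=j_0/j$, and note that $u^{-d}\le e^{d(j-j_0)/j_0}\le e^{\Lambda(j-j_0)/2}$. In both cases $F_j\le e^{(\sigma^2+\Lambda/2)j}$. Since $w=e^{-\Lambda-\sigma^2}$, \eqref{eq:overlap} yields
\[
\|L_n^{\le d}\|^2\le\sum_{j\ge0}\frac{e^{-\Lambda j/2}}{j!}=\exp(e^{-\Lambda/2}).\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:decode}}\label{app:decode}

Any $k$ symbols are the values of $f$ at $km$ distinct points. They are therefore independent and uniform, by interpolation.

Let $d=\lfloor B/(3km)\rfloor$. Since $q\le4mB$,
\[
|\cL|\le\Big(\frac B{3km^2}\Big)^m<\Big(\frac{d+1}m\Big)^m\le\binom{d+m}m .
\]
By solving a linear system we find a nonzero $R\in\FF_q[Y_1,\dots,Y_m]$ of total degree at most $d$ that vanishes on $\cL$. Suppose that $y_a(f)\in\cL$ for at least $B/3$ indices $a$. The polynomial $R(f(X),f(\gamma X),\dots,f(\gamma^{m-1}X))$ then has at least $B/3$ roots and degree at most $d(km-1)<B/3$. Hence it is zero.

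A root $\zeta$ of $X^{q-1}-\gamma$ satisfies $\zeta^q=\gamma\zeta$, so it has $q-1$ conjugates over $\FF_q$. Thus $\mathbb K=\FF_q[X]/(X^{q-1}-\gamma)$ is a field. As $\deg f<q-1$, we may view $f$ as an element of $\mathbb K$. In this field $f(X)^{q^i}=f(X^{q^i})=f(\gamma^iX)$, so $f$ is a root of
\[
R^*(Y):=R(Y,Y^q,\dots,Y^{q^{m-1}}).
\]
Because $d<q$, distinct monomials of $R$ give distinct powers of $Y$. So $R^*$ is nonzero and has degree less than $q^m$. Let $\cF$ consist of those of its roots in $\mathbb K$ that have degree less than $km$. In characteristic two, Berlekamp's algorithm \cite{Ber} finds all roots deterministically in time polynomial in $\deg R^*$ and $\log|\mathbb K|$, which is $q^{O(m)}$. \qed

\section{Proof of Lemma \ref{lem:exact}}\label{app:exact}

Write $w=s^2/p$, and let $\bar\rho$ be the uniform law on $s$-subsets. We first show that
\begin{equation}\label{eq:approx}
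|\rho_0(T\subset S)-\bar\rho(T\subset S)|\le16w^h\,\bar\rho(T\subset S),\qquad |T|\le D .
\end{equation}
Let $I$ be the event that $x_1,\dots,x_s$ are distinct. Condition on an event $E$ which assigns the elements of $T$ to $|T|$ specified indices, and reorder so that these indices come first. The remaining points are $2h$-wise independent and uniform.

Let $N_a=|\{a'<a:x_{a'}=x_a\}|$, and let $e_l$ be the $l$-th elementary symmetric polynomial in $N_1,\dots,N_s$. We claim that
\[
\Big|\one_I-\sum_{l=0}^h(-1)^le_l\Big|\le e_h .
\]
On $I$ the left side is zero. Off $I$, the first repeated point has $N_a=1$. Let $e_l'$ be the symmetric polynomials with this variable omitted. Then $e_l=e_l'+e_{l-1}'$, so the sum telescopes to $(-1)^he_h'$, and $0\le e_h'\le e_h$.

For $l\le h$, $e_l$ is a sum of functions of at most $2h$ points. So $\E[e_l\mid E]$ is the same as for fully independent points. For those, revealing the points in order gives $\E[e_h\mid E]\le w^h$ and $\PP(I\mid E)\ge1-w/2\ge1/2$. Hence $\PP(I\mid E)$ differs from its fully independent value by at most $2w^h$, which is a relative error of at most $4w^h$. Summing over $E$ gives the same relative error for $\PP(T\subset S,\,I)$. The case $T=\emptyset$ covers $\PP(I)$, and dividing proves \eqref{eq:approx}.

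It remains to remove the error. Let $\mathcal V\subset L^2(\bar\rho)$ be spanned by the functions $\one(T\subset\cdot)$ with $|T|\le D$. Its dimension $Q$ is at most $2p^D$. Let $G$ be its reproducing kernel. The kernel is invariant under permutations of $[p]$, so $G(S,S)=Q$ for every $S$, and thus $|G|\le Q$.

Fix $S$ and write $j=|S\cap S'|$. Averaging $\one(T\subset S')$ over the permutations that preserve $S$ gives a multiple of $\binom j{|T\cap S|}\binom{s-j}{|T\setminus S|}$. Since $G(S,\cdot)\in\mathcal V$ is invariant under these permutations, it is a polynomial of degree at most $D$ in $j$. Newton's interpolation formula at $j=0,\dots,D$ gives
\[
G(S,S')=\sum_{l\le D}g_l\binom jl=\sum_{l\le D}g_l\sum_{T\subset S,\,|T|=l}\one(T\subset S'),\qquad |g_l|\le2^lQ .
\]
Put $\varphi(S):=\E_{\rho_0}G(S,\cdot)-\E_{\bar\rho}G(S,\cdot)$. By \eqref{eq:approx},
\[
|\varphi(S)|\le16w^hQ\sum_{l\le D}\frac{(2w)^l}{l!}\le32e^2p^{-D}=:\eta .
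\]
The reproducing property gives $\E_{\bar\rho}[\varphi\psi]=\E_{\rho_0}\psi-\E_{\bar\rho}\psi$ for all $\psi\in\mathcal V$. Therefore
\[
\rho^*:=\frac{\rho_0+(\eta-\varphi)\bar\rho}{1+\eta}\ \ge\ \frac{\rho_0}{1+\eta}
\]
is a nonnegative measure that gives every $\psi\in\mathcal V$ the same integral as $\bar\rho$ does. Taking $\psi=1$ shows that it is a probability measure. \qed

\end{document}
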